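\documentclass[12pt,a4paper]{article}
\usepackage{theorem}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Triangles of Odd Side in Hamming Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fix an odd number $r=2h+1\ge 3$. We bound the density of a set of $q$-ary words of length $n$ in which no three words have pairwise Hamming distance exactly $r$. For $q\ge 4$ it is $O(n^{-h})$, and for $q=4$ this is the true order. For $q=3$ it is $O(n^{-(h-1)})$. So the density tends to zero for all $q\ge3$ and all odd $r\ge3$, except possibly for $q=r=3$, which remains open. We also find the order of the largest ternary and quaternary codes with one forbidden odd distance.
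\end{abstract}

\section*{Introduction}
How many words can one choose if a single Hamming distance is forbidden? For distances proportional to the length, exponential bounds were proved by Frankl and R\"odl \cite{FR} and by Keevash and Long \cite{KL}. This paper is about a distance that stays fixed while the length grows.

Let $\Z_q=\Z/q\Z$ be the alphabet and let $d$ denote Hamming distance. The density of $S\subseteq\Z_q^n$ is $|S|/q^n$. An \emph{$s$-clique of side $r$} is a set of $s$ words at pairwise distance exactly $r$, and a $3$-clique is called a \emph{triangle}. We write $\delta_s(n,q,r)$ for the largest density of a subset of $\Z_q^n$ without an $s$-clique of side $r$. Implied constants may depend on $q$, $r$ and $s$.

\begin{figure}[ht]
$$\begin{array}{|cc|c|cc|cc|}\hline
2&0&1&0&0&0&0\\
1&1&0&2&2&0&0\\
1&2&0&0&0&2&1\\ \hline
\end{array}$$
\caption{A ternary triangle of side $5$}
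\label{fig}
\end{figure}

For even $r$, Balogh, Chen and Li \cite{BCL} showed that $\delta_s(n,2,r)=\Theta(n^{-r/2})$. Averaging over binary subcubes carries the upper bound over to every alphabet. For odd $r$ this gives nothing, since half of the binary cube can be chosen with no odd distance at all. Csajb\'ok, Mukkamala and Nagy \cite{CMN} recently studied triangle-free sets over general alphabets. They gave large ternary examples by a Ramsey-type construction, and named the ternary problem at odd distance as the central open case. To our knowledge, the density was not known to tend to zero for any fixed $q\ge3$ and odd $r\ge3$.

For $r=2h+1\ge3$ we prove
$$\delta_3(n,q,r)=O(n^{-h})\quad(q\ge4),\qquad\quad \delta_3(n,3,r)=O(n^{-(h-1)}).$$
The first bound has the order of the sphere-packing bound, although that bound requires all distances from $1$ to $2h$ to be absent. Together with a construction from BCH codes it gives
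$$\delta_3(n,4,r)=\Theta(n^{-(r-1)/2})\qquad\mbox{for every odd }r\ge3.$$
We also show that $\delta_2(n,q,r)=\Theta(n^{-(r-1)/2})$ for $q=3,4$, and we bound $\delta_s$ for larger $s$.

The ternary result falls short in two respects. Our upper and lower bounds for $r\ge5$ differ by a factor of order $n$. For $r=3$ we do not decide whether the density tends to zero; this question from \cite{CMN} stays open.

The proof adapts the delta-system method of F\"uredi \cite{Fu} and Frankl and F\"uredi \cite{FF}. We attach marked positions to the words and let two marked words be equivalent if the same changes, made at their marks, give the same result. Section~\ref{s1} sets this up, and section~\ref{s2} uses it to produce words at prescribed distances. Section~\ref{s3} reduces the problem to finding a few short vectors, and these are written down in section~\ref{s4}. Lower bounds are in section~\ref{s5}, and the case $q=r=3$ is discussed in section~\ref{s6}.

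\section{Preliminaries}\label{s1}
For a vector $u$ over $\Z_q$ let $\supp u$ be its support and $|u|$ the size of the support. Unit vectors are denoted by $\eps_i$.

In this section and the next we fix $S\subseteq\Z_q^n$ and an integer $k$ with $1\le k\le n$. We put $m=\lfloor n/k\rfloor$ and fix disjoint subsets $B_1,\ldots,B_k$ of $\{1,\ldots,n\}$, each of size $m$.

\begin{definition}
A marked word is a pair $\omega=(x,p)$ with $x\in S$ and $p\in B_1\times\cdots\times B_k$. The positions $p_1,\ldots,p_k$ are its marks. A pattern is a vector $u\in\Z_q^k$, and we put
$$u(p)=\sum_{j=1}^k u_j\eps_{p_j}\in\Z_q^n.$$
For marked words $\omega=(x,p)$ and $\omega'=(x',p')$ we write $\omega\sim_u\omega'$ if
$$x+u(p)=x'+u(p')\quad\mbox{and}\quad p_j=p'_j\mbox{ for all }j\notin\supp u.$$
\end{definition}
The relation $\sim_u$ is an equivalence relation with at most $q^nm^{k-|u|}$ classes.

We write $u\preceq w$, and call $u$ a \emph{restriction} of $w$, if $u_j\in\{0,w_j\}$ for all $j$. If $u$ and $v$ are restrictions of a common pattern $w$, then their \emph{join} $u\vee v$ is the restriction of $w$ with support $\supp u\cup\supp v$.

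\begin{lemma}\label{l1}
Let $\omega=(x,p)$ and $\omega'=(x',p')$ be marked words.
\begin{itemize}
\item[i)] If $u\preceq w$ and $\omega\sim_u\omega'$, then $\omega\sim_w\omega'$.
\item[ii)] Suppose that $\omega\sim_w\omega'$ and $\omega\ne\omega'$. Let $u$ be the restriction of $w$ to $J=\{j:p_j\ne p'_j\}$. Then $\supp u=J\ne\emptyset$ and $\omega\sim_u\omega'$.
\end{itemize}
\end{lemma}
{\bf Proof.} In both cases $p$ and $p'$ agree outside $\supp u$, and $w-u$ is supported outside $\supp u$. Hence $(w-u)(p)=(w-u)(p')$, which gives both equivalences. In ii) we have $J\subseteq\supp w$, so $\supp u=J$. If $J$ were empty, we would get $p=p'$ and then $x=x'$. \hfill$\square$

\begin{definition}
Let $\Omega$ be a family of marked words. A nonzero pattern $u$ occurs in $\Omega$ if there are $(x,p)\sim_u(x',p')$ in $\Omega$ with $p_j\ne p'_j$ for all $j\in\supp u$. The set of these patterns is denoted by $G(\Omega)$.

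Let $D\ge1$. We call $\Omega$ $D$-regular if it is nonempty and has the following property. For every $u\in G(\Omega)$, every $\omega\in\Omega$ and every set $Z$ of at most $D$ positions, there is $(x',p')\in\Omega$ with $(x',p')\sim_u\omega$ and $p'_j\notin Z$ for all $j\in\supp u$.
\end{definition}

The next result is the counterpart for marked words of F\"uredi's theorem on kernels of stars \cite{Fu}. The deletion argument is his.

\begin{proposition}\label{p1}
Every nonempty family $\Omega$ of marked words has a $D$-regular subfamily with at least $(2Dq^k)^{-q^k}|\Omega|$ members.
\end{proposition}
{\bf Proof.} Put $t=|G(\Omega)|\le q^k$. By induction on $t$ we find a $D$-regular subfamily of size at least $(2Dq^k)^{-t}|\Omega|$. If $t=0$, then $\Omega$ itself will do.

Let $t>0$ and start with $\Omega'=\Omega$. For $u\in G(\Omega)$, call a nonempty $\sim_u$-class $C$ of $\Omega'$ \emph{pinned} if there is a set $Z$ of at most $D$ positions such that every $(x,p)\in C$ has $p_j\in Z$ for some $j\in\supp u$. As long as there is a pinned class, remove one from $\Omega'$ and label its members with the corresponding $u$.

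When this stops, no class is pinned. Since $G(\Omega')\subseteq G(\Omega)$, the remaining family is $D$-regular if it is nonempty. So we are done if $|\Omega'|\ge|\Omega|/2$.

Otherwise some pattern $u$ labels at least $|\Omega|/(2q^k)$ marked words. The sets removed with label $u$ lie in distinct $\sim_u$-classes of $\Omega$, because each removal empties a class. In each such set $C$, at least $|C|/D$ members have a common mark $z\in Z$ with index in $\supp u$. This index is the same for all of them, as $z$ lies in only one $B_j$. Keep just these members, and let $\Omega''$ be the union of what is kept. Then $|\Omega''|\ge|\Omega|/(2Dq^k)$ and $u$ does not occur in $\Omega''$. Hence $|G(\Omega'')|<t$, and the induction hypothesis applies to $\Omega''$. \hfill$\square$

\begin{lemma}\label{l2}
Let $\Omega$ be $D$-regular with $D\ge k$.
\begin{itemize}
\item[i)] If $u,v\in G(\Omega)$ are restrictions of a common pattern, then $u\vee v\in G(\Omega)$.
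\item[ii)] If $|\Omega|>q^nm^{k-e}$, then every pattern $w$ with $|w|=e$ has a restriction in $G(\Omega)$.
\end{itemize}
\end{lemma}
{\bf Proof.} i) Take $\omega=(x,p)\in\Omega$ and let $Z$ be its set of marks. Choose $\omega'=(x',p')\sim_u\omega$ in $\Omega$ with $p'_j\notin Z$ for $j\in\supp u$. Then choose $\omega''=(x'',p'')\sim_v\omega'$ in $\Omega$ with $p''_j\notin Z$ for $j\in\supp v$. By Lemma~\ref{l1} i) we have $\omega\sim_{u\vee v}\omega''$. For $j\in\supp u\setminus\supp v$ we have $p''_j=p'_j\notin Z$. So $p''_j\ne p_j$ on the whole support of $u\vee v$.\\
ii) The family has more members than $\sim_w$ has classes. So two distinct members are equivalent, and Lemma~\ref{l1} ii) applies. \hfill$\square$

\section{A construction of words at given distances}\label{s2}
For vectors $u,v$ over $\Z_q$ of the same length put
$$\Delta(u,v)=|u|+|v|+|u-v|.$$
Call an index a \emph{conflict} of $u$ and $v$ if their entries there are nonzero and different, and let $c(u,v)$ be the number of conflicts. A conflict contributes $3$ to $\Delta(u,v)$, and every other index of $\supp u\cup\supp v$ contributes $2$. Hence
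\begin{equation}\label{e1}
\Delta(u,v)=2\,|\supp u\cup\supp v|+c(u,v).
\end{equation}
Conflicts need two nonzero letters. They are the source of odd distances in what follows.

\begin{theorem}\label{t1}
Let $\Omega$ be $D$-regular with $D\ge sk$, and let $u^1,\ldots,u^s\in G(\Omega)$. Then there are $y^1,\ldots,y^s\in S$ with
$$d(y^i,y^l)=\Delta(u^i,u^l)\quad\mbox{for all }i\ne l.$$
\end{theorem}
{\bf Proof.}\\
i) Fix $(x,p)\in\Omega$. We choose $(y^i,p^i)\in\Omega$ for $i=1,\ldots,s$ in turn. Let $Z_i$ consist of all entries of $p,p^1,\ldots,p^{i-1}$, so that $|Z_i|\le ik\le D$. By regularity we can take $(y^i,p^i)\sim_{u^i}(x,p)$ with $p^i_j\notin Z_i$ for all $j\in\supp u^i$. Then
$$y^i=x+u^i(p)-u^i(p^i).$$
ii) For $i\ne l$ we get
$$y^i-y^l=(u^i-u^l)(p)-u^i(p^i)+u^l(p^l).$$
By the choices in i), the three vectors on the right have pairwise disjoint supports. These supports have sizes $|u^i-u^l|$, $|u^i|$ and $|u^l|$. \hfill$\square$

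\begin{example}
Take $q=3$, $x=0$ and the patterns $(2,0)$, $(1,1)$, $(1,2)$. Any two of them have $\Delta=5$. The resulting triangle is shown in Figure~\ref{fig}. Its first two columns are the marks $p_1,p_2$, and the other columns are the new marks of the three words.
\end{example}

\section{Finding Patterns}\label{s3}
To apply Theorem~\ref{t1} we need to know which patterns occur. In a sparse set many short patterns may fail to occur. We show that a fixed part with fewer than $e$ nonzero entries is enough to repair this, provided the density is a large multiple of $n^{-e}$.

For vectors $v,w$ let $L(v,w)$ be the set of nonzero letters that appear in at least one of them.

\begin{theorem}\label{t2}
For all positive integers $e,s,M$ and all $q\ge2$ there is a constant $C$ with the following property. If $S\subseteq\Z_q^n$ has density at least $Cn^{-e}$, then there is a function
$$N:\{\mbox{subsets of }\Z_q\setminus\{0\}\}\to\{0,1,\ldots,e-1\}$$
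such that for any nonzero $v^1,\ldots,v^s\in\Z_q^M$ there are $y^1,\ldots,y^s\in S$ with
$$d(y^i,y^l)=2N\big(L(v^i,v^l)\big)+\Delta(v^i,v^l)\quad\mbox{for all }i\ne l.$$
\end{theorem}
{\bf Proof.}\\
i) Put
$$k=e-1+2^{(e-1)(q-1)}M,\qquad D=sk,\qquad \gamma=(2Dq^k)^{-q^k},$$
and take $C>(2k)^e/\gamma$. A density is at most $1$, so the hypothesis forces $n\ge k$. Hence $m=\lfloor n/k\rfloor\ge n/(2k)$. Apply Proposition~\ref{p1} to the family of all $|S|m^k$ marked words. This gives a $D$-regular family $\Omega$ with
$$|\Omega|\ge\gamma|S|m^k\ge\gamma C(2k)^{-e}q^nm^{k-e}>q^nm^{k-e}.$$
Write $G=G(\Omega)$.\\
ii) Call a pattern \emph{free} if none of its restrictions lies in $G$. The zero pattern is free. By Lemma~\ref{l2} ii), no pattern with $e$ or more nonzero entries is free. Choose a free pattern $\pi$ with $|\pi|$ maximal, so $|\pi|\le e-1$.

Let $j\notin\supp\pi$ and $a\in\Z_q\setminus\{0\}$. Then $\pi+a\eps_j$ is not free, so it has a restriction in $G$. That restriction is nonzero at $j$, because $\pi$ is free. So we can choose $\pi_{a,j}\preceq\pi$ with
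$$\pi_{a,j}+a\eps_j\in G.$$
iii) The tuple $(\pi_{a,j})_{a\ne0}$ takes at most $2^{(e-1)(q-1)}$ values, and at least $2^{(e-1)(q-1)}M$ indices $j$ lie outside $\supp\pi$. So there are a set $I$ of $M$ such indices and patterns $\pi_a\preceq\pi$ with
\begin{equation}\label{e2}
\pi_a+a\eps_j\in G\quad\mbox{for all }j\in I\mbox{ and all }a\ne0.
\end{equation}
For a set $A$ of nonzero letters define
$$N(A)=\Big|\bigcup_{a\in A}\supp\pi_a\Big|\le|\pi|\le e-1.$$
iv) Identify $\Z_q^M$ with the patterns supported in $I$. For nonzero $v\in\Z_q^M$ the patterns $\pi_{v_j}+v_j\eps_j$ with $j\in\supp v$ are all restrictions of $\pi+v$. Let $\hat v$ be their join. By (\ref{e2}) and Lemma~\ref{l2} i) we have $\hat v\in G$.

On $I$ the pattern $\hat v$ equals $v$. Outside $I$ it is the restriction of $\pi$ to the union of the sets $\supp\pi_a$, where $a$ runs over the nonzero letters of $v$. So two patterns $\hat v$ and $\hat w$ have no conflict outside $I$, and the union of their supports has exactly $N(L(v,w))$ elements there. Now (\ref{e1}) gives
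$$\Delta(\hat v,\hat w)=2N(L(v,w))+\Delta(v,w).$$
Theorem~\ref{t1}, applied to $\hat v^1,\ldots,\hat v^s$, finishes the proof. \hfill$\square$

\medskip\noindent
We have no control over the values of $N$ beyond the bound $e-1$. However, $N$ is fixed before the vectors $v^i$ are chosen, so we may adapt the vectors to it.

\section{Triangles and cliques}\label{s4}
In this section $r=2h+1\ge3$. Vectors are written as strings, and $a^t$ stands for $t$ copies of the letter $a$. Strings shorter than $M$ are padded with zeros on the right.

\subsection{Triangles}
\begin{lemma}\label{l3}
Let $a\ne b$ be nonzero letters and let $t\ge2$. Any two of the vectors
$$v^1=a^{t-2}\,b\,0,\qquad v^2=a^{t-2}\,a\,a,\qquad v^3=a^{t-2}\,a\,b$$
have $L=\{a,b\}$ and $\Delta=2t+1$.
\end{lemma}
{\bf Proof.} In each pair both letters appear, and the two supports cover all $t$ indices. The only conflict of $v^2$ and $v^3$ is at index $t$. The only conflict of $v^1$ with $v^2$ or with $v^3$ is at index $t-1$. Now use (\ref{e1}). \hfill$\square$

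\begin{theorem}\label{t3}
Let $r=2h+1\ge3$.
\begin{itemize}
\item[i)] $\delta_3(n,3,r)=O(n^{-(h-1)})$.
\item[ii)] If $q\ge4$, then $\delta_3(n,q,r)=O(n^{-h})$.
\end{itemize}
\end{theorem}
{\bf Proof.} i) For $h=1$ there is nothing to prove. For $h\ge2$ use Theorem~\ref{t2} with $e=h-1$, $s=3$ and $M=h$, and let $S$ have density at least $Cn^{-e}$. Put $t=h-N(\{1,2\})$, so that $2\le t\le h$. The vectors of Lemma~\ref{l3}, with $a=1$ and $b=2$, give three words of $S$ at pairwise distance
$$2N(\{1,2\})+2t+1=r.$$
ii) Use Theorem~\ref{t2} with $e=h$, $s=3$ and $M=h$, and let $S$ have density at least $Cn^{-h}$. The letters $1,2,3$ are distinct and nonzero. If $N(\{a,b\})\le h-2$ for two of them, then we apply Lemma~\ref{l3} with $t=h-N(\{a,b\})$, as in i).

Otherwise $N(\{a,b\})=h-1$ for all three pairs. Take $v^a=a\eps_1$ for $a=1,2,3$. Then $L(v^a,v^b)=\{a,b\}$ and $\Delta(v^a,v^b)=3$ for $a\ne b$. We get three words of $S$ at pairwise distance $2(h-1)+3=r$. \hfill$\square$

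\begin{corollary}
Let $q\ge3$, let $r\ge3$ be odd, and suppose that $(q,r)\ne(3,3)$. Then there is a constant $C$ such that every subset of $\Z_q^n$ of density at least $C/n$ contains a triangle of side $r$.
\end{corollary}

\subsection{Pairs and larger cliques}
For pairs, three letters already give the exponent $h$.

\begin{theorem}\label{t4}
If $q\ge3$ and $r=2h+1\ge3$, then $\delta_2(n,q,r)=O(n^{-h})$.
\end{theorem}
{\bf Proof.} Use Theorem~\ref{t2} with $e=M=h$ and $s=2$. Put $t=h-N(\{1,2\})\ge1$. The vectors $1^{t-1}1$ and $1^{t-1}2$ have $L=\{1,2\}$ and $\Delta=2t+1$. So they give two words at distance $r$. \hfill$\square$

\begin{theorem}\label{t5}
Let $q\ge3$ and $s\ge2$, and let $r\ge3s+4$ be odd. Then
$$\delta_s(n,q,r)=O\big(n^{-(r-3s-2)/2}\big).$$
\end{theorem}
{\bf Proof.} Let $j$ be minimal with $3^j>s$, and put $\rho=3^{j-1}\le s$. The ternary simplex code of dimension $j$ has length $(3^j-1)/2$, and all its nonzero words have weight $\rho$ (see \cite{MS}). Choose $s$ distinct nonzero codewords $\xi^1,\ldots,\xi^s$ and read their letters $0,1,2$ in $\Z_q$. They have pairwise distance $\rho$, so $\Delta(\xi^i,\xi^l)=3\rho$ for $i\ne l$.

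Since $r$ and $\rho$ are odd, $e=(r-3\rho-2)/2$ is an integer, and $e\ge(r-3s-2)/2\ge1$. Use Theorem~\ref{t2} with this $e$ and with $M=(3^j-1)/2+e+1$. Put $t=e+1-N(\{1,2\})\ge2$, and let $v^i$ be $\xi^i$ followed by $1^{t-1}2$. Any two of these vectors have $L=\{1,2\}$ and $\Delta=3\rho+2t$. We obtain $s$ words at pairwise distance $2(e+1)+3\rho=r$. \hfill$\square$

\section{Orders of magnitude}\label{s5}
We now compare the upper bounds with constructions. The one below combines an extended binary BCH code \cite{MS} with a parity check. Both ingredients are standard.

\begin{proposition}\label{p2}
Let $q\in\{3,4\}$ and $h\ge1$. Then $\Z_q^n$ is a union of at most $4(2n)^h$ sets, none of which contains two words at distance $2h+1$.
\end{proposition}
{\bf Proof.} Choose an injective map $a\mapsto(\lambda(a),\mu(a))$ from $\Z_q$ to $\F_2^2$. Let $F$ be a field of characteristic $2$ with $n<|F|\le2n$, and let $\alpha_1,\ldots,\alpha_n$ be distinct nonzero elements of $F$. Sort the words $x$ into classes according to the values of
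$$\sum_i\lambda(x_i),\qquad\sum_i\mu(x_i),\qquad\sum_i\lambda(x_i)\alpha_i^{2j-1}\quad(1\le j\le h).$$
There are at most $4|F|^h$ classes.

Suppose that $x$ and $y$ lie in one class and $d(x,y)=2h+1$. The set $T=\{i:\lambda(x_i)\ne\lambda(y_i)\}$ has even size, so $|T|\le2h$. The power sums $\sum_{i\in T}\alpha_i^j$ vanish for odd $j<2h$. By squaring, they vanish for all $j$ with $1\le j\le2h$. A Vandermonde determinant now shows that $T$ is empty. So $x$ and $y$ differ exactly where $\mu(x_i)\ne\mu(y_i)$. The number of these positions is even, a contradiction. \hfill$\square$

\medskip\noindent
For larger alphabets we use a theorem of Yekhanin \cite{Ye}: for every fixed $q$ there are codes in $\Z_q^n$ with minimum distance at least $4$ and density $n^{-1-o(1)}$.

\begin{theorem}\label{t6}
Let $r=2h+1\ge3$ be fixed.
\begin{itemize}
\item[i)] $\delta_3(n,4,r)=\Theta(n^{-h})$.
\item[ii)] $\delta_2(n,q,r)=\Theta(n^{-h})$ for $q=3,4$. For these $q$, the graph on $\Z_q^n$ that joins words at distance $r$ has chromatic number $\Theta(n^h)$.
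\item[iii)] $\delta_3(n,3,r)$ lies between constant multiples of $n^{-h}$ and $n^{-(h-1)}$.
\item[iv)] For every $q\ge4$, both $\delta_2(n,q,3)$ and $\delta_3(n,q,3)$ equal $n^{-1+o(1)}$.
\end{itemize}
\end{theorem}
{\bf Proof.} The upper bounds on the densities are Theorems~\ref{t3} and~\ref{t4}. Since $\delta_3\ge\delta_2$, the lower bounds follow by taking a largest class in Proposition~\ref{p2}, or Yekhanin's code in case iv). The chromatic number is at least $1/\delta_2(n,q,r)$, and it is at most $4(2n)^h$ by Proposition~\ref{p2}. \hfill$\square$

\medskip\noindent
For $q\ge5$ and $r\ge5$ we do not know whether the exponent $h$ is attained.

\section{The remaining case}\label{s6}
Let $q=r=3$, and consider a triangle of side $3$ in $\F_3^n$. Let $a$ be the number of positions where its words have three different letters. Let $b_i$ be the number of positions where word $i$ differs from the other two and those two agree. Then $a+b_i+b_l=3$ for all $i\ne l$. So either $a=b_1=b_2=b_3=1$, or $a=3$ and all $b_i$ vanish. In the second case the triangle is a line $\{x,x+z,x+2z\}$ with $|z|=3$.

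The following example is in the spirit of the Ramsey-type construction in \cite{CMN}, and we claim no novelty for it. It shows that the exponent in Theorem~\ref{t3} i) cannot be raised when $r=3$.

\begin{example}
(A triangle-free set of density at least $1/(18\lceil\log_2n\rceil)$.)\\
Let $n\ge2$ and $K=\lceil\log_2n\rceil$, and number the positions $0,\ldots,n-1$. For $i\ne j$ let $\tau(i,j)\in\{0,\ldots,K-1\}$ be the highest binary place where $i$ and $j$ differ. Choose pairwise linearly independent nonzero vectors $c_0,\ldots,c_{K-1}\in\F_3^J$ with $3^J\le6K$, and put
$$Q(x)=\sum_{i<j}c_{\tau(i,j)}x_ix_j.$$
Let $S$ be a largest fibre of the map $x\mapsto(\sum_ix_i,Q(x))$.

In a triangle of the first kind, the three words have different letters at one position. Equal coordinate sums would force their deviations from the majority at the three other positions to be distinct. This is impossible, since the deviations are nonzero elements of $\F_3$.

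For a line in $S$ we would get $0=Q(x)+Q(x+z)+Q(x+2z)=-Q(z)$. Among the three pairs in $\supp z$, two have the same value $t$ of $\tau$ and the third has a smaller value $t'$. So $Q(z)\in\pm c_{t'}+\F_3c_t$, which is nonzero. Hence $S$ has no triangle of side $3$.
\end{example}

\noindent
Finally, no partition into a bounded number of classes avoids these triangles. The argument is of a type familiar from Euclidean Ramsey theory (\cite{Kr}, \cite{LRW}).

\begin{proposition}
For every $K$ and all large $n$, every colouring of $\F_3^n$ with $K$ colours has a monochromatic triangle of side $3$.
\end{proposition}
{\bf Proof.} Put $\ell=2K+1$. For a set $P$ of $\ell$ positions and $1\le t\le\ell$, let $w(P,t)$ be the word with a $2$ at the $t$-th smallest element of $P$, a $1$ at the other elements of $P$, and zeros elsewhere. By Ramsey's theorem there is a set $R=\{i_1<\cdots<i_{\ell+1}\}$ such that, for $P\subseteq R$, the colour of $w(P,t)$ depends only on $t$. Choose $t_1<t_2<t_3$ with the same colour, and put $(i,j,l)=(i_{t_1},i_{t_2},i_{t_3+1})$. The words
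$$w(R\setminus\{j\},t_1),\qquad w(R\setminus\{l\},t_2),\qquad w(R\setminus\{i\},t_3)$$
read $201$, $120$ and $012$ at the positions $i,j,l$, and they agree elsewhere. \hfill$\square$

\medskip\noindent
This does not imply that $\delta_3(n,3,3)$ tends to zero, and we leave that question open.

\begin{thebibliography}{99}
\bibitem{BCL} J. Balogh, C. Chen and B. Li, \emph{Forbidding exactly one Hamming distance}, arXiv:2604.05607 (2026).
\bibitem{CMN} B. Csajb\'ok, P. Mukkamala and Z. L. Nagy, \emph{Triangle-free sets in exact-distance Hamming graphs}, arXiv:2610.32789 (2026).
\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A 39 (1985), 160--176.
\bibitem{FR} P. Frankl and V. R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. 300 (1987), 259--286.
\bibitem{Fu} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. 47 (1983), 129--132.
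\bibitem{KL} P. Keevash and E. Long, \emph{Frankl--R\"odl-type theorems for codes and permutations}, Trans. Amer. Math. Soc. 369 (2017), 1147--1162.
\bibitem{Kr} I. K\v{r}\'{\i}\v{z}, \emph{Permutation groups in Euclidean Ramsey theory}, Proc. Amer. Math. Soc. 112 (1991), 899--907.
\bibitem{LRW} I. Leader, P. A. Russell and M. Walters, \emph{Transitive sets in Euclidean Ramsey theory}, J. Combin. Theory Ser. A 119 (2012), 382--396.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, Amsterdam, 1977.
\bibitem{Ye} S. Yekhanin, \emph{Nonlinear fixed-distance codes via real lifts of moment configurations}, arXiv:2610.19960 (2026).
\end{thebibliography}

\end{document}
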